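\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\logit}{\operatorname{logit}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}

\title{Avoiding ghettos with vanishing integration effort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove bounds on ghetto formation in the two-dimensional Ising model with
Kawasaki dynamics at every positive temperature. In a city of linear size $L$,
a ghetto dissolves above the coexistence curve in a time of order $L^2$, while
its formation takes at least of order $L^2\log L$. Integration campaigns that
fill a fraction $O(\log\log L/\log L)$ of the time keep the city free of
ghettos for an exponentially long time, whatever the size of the immigration
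waves. Steady immigration with assimilation at rate $\gamma$ limits the ghetto
size to order $(\gamma\log\gamma^{-1})^{-1/2}$, however large the city.
\end{abstract}

\section{Introduction}

The Ising model at fixed magnetization is a standard model of residential
segregation (for the background see \cite{schelling} and for a review
\cite{review}). Meyer-Ortmanns \cite{mo} simulated it with a concentration of
immigrants and a social temperature that change in steps. On a $79\times100$
lattice she found comparable times for the formation and the dissolution of a
ghetto. She also found that ghettos are avoided if the temperature is raised
across the coexistence curve soon enough and is kept there. Later simulations
added further groups, local temperatures and noise \cite{review}. Periodic
driving \cite{onuki,heltberg} and chemical reactions \cite{gsj,gdm} are known
in physics as means of arresting phase separation.

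Rigorous results on the relaxation of this model \cite{ly,cmr} and on its
hydrodynamics \cite{vy} assume mixing conditions that fail for $T\le T_c$.
At low temperature there are bounds on the spectral gap \cite{ccm} and on the
equilibrium diffusivity \cite{sy}, which do not control the evolution after a
quench. The coarsening bound of Kohn and Otto \cite{ko} is a time average for
a deterministic equation, and the polynomial mixing theorem of Ganguly and
Gheissari \cite{gg} concerns non-conservative dynamics.

Here we show that ghettos can be avoided even though the system spends almost
all of its time below the coexistence curve. The reason is that formation and
dissolution do not take comparable times in a large city. We know of no earlier
proof of a subdiffusive bound on domain growth in this model that holds at all
times and all temperatures. Section 2 collects the equilibrium facts we need.
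Section 3 defines the observables and the protocols. The results are stated in
section 4 and derived in section 5. Section 6 gives a summary and says what
remains open.

\section{Background from physics}

The city is the torus $(\mathbb Z/L\mathbb Z)^2$ with $N=L^2$ sites. We put
$\eta_x=1$ for an immigrant and $\eta_x=0$ for a native. We write
$\eta(B)=\sum_{x\in B}\eta_x$, and $n_x$ for the number of immigrants next
to $x$. Each pair of nearest neighbors exchanges places at rate
$1/(1+e^{\Delta E/k_BT})$, where $E$ is the Ising energy with coupling $J>0$.
With $b=4J/k_BT$, this dynamics is reversible for each of the measures
\[
\pi_\lambda(\eta)=Z(\lambda)^{-1}
\exp\Big(b\sum_{\langle xy\rangle}\eta_x\eta_y+\lambda\sum_x\eta_x\Big).
\]
A point $(c,T)$, with $c$ the concentration of immigrants, lies \emph{above
the coexistence curve} if $T>T_c$ or if $|2c-1|$ exceeds the spontaneous
magnetization. Below the curve the equilibrium state contains a macroscopic
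ghetto \cite{is}.

We fix $T_0>0$ and $c_0>0$ and consider all $T\ge T_0$ and
$c\in[c_0,1-c_0]$. The positive constants $C$ and $\kappa$ depend only on
$J/k_BT_0$ and $c_0$, and may change from line to line.

Let $p(\lambda)$ be the pressure. Removing a bond changes the logarithm of a
partition function by at most $b$. Hence, for a rectangle $B$ with any boundary
condition, for the torus, and for all $\lambda$ \cite{ruelle},
\begin{equation}\label{P1}
\big|\log Z_B(\lambda)-|B|p(\lambda)\big|\le C\,|\partial B|,\qquad
|\log Z(\lambda)-Np(\lambda)|\le CL .
\end{equation}
Choose $\lambda_c$ such that $c$ is a subgradient of $p$ at $\lambda_c$, and
put $\pi=\pi_{\lambda_c}$. Given its neighbors, $x$ is occupied with odds
$e^{\lambda+bn_x}$, so $|\lambda_c|\le C$. Conditioning on one sublattice
shows that the variance of $\eta(B)$ is at least a constant times $|B|$ for
bounded $\lambda$. Thus for every $M$ there is $\kappa_M>0$ with
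\begin{equation}\label{P2}
p(\lambda_c+s)\ge p(\lambda_c)+cs+\kappa_Ms^2\qquad(|s|\le M).
\end{equation}
Now let $T_1\ge T_0$, and let $I\subset[c_0,1-c_0]$ be a closed interval such
that $(c,T_1)$ is above the curve for all $c\in I$. At temperature $T_1$,
\begin{equation}\label{P3}
p(\lambda_c+s)\le p(\lambda_c)+cs+K_1s^2\qquad(s\in\mathbb R,\ c\in I)
\end{equation}
for some $K_1$. Indeed, for $T_1>T_c$ the susceptibility $p''$ is largest at
zero magnetic field \cite{ghs} and is finite there \cite{abf}. For
$T_1\le T_c$ the values $\lambda_c$ form a compact set of nonzero fields, near
which $p$ is analytic \cite{leeyang}; large $s$ are covered by $0\le p'\le1$.
Constants with index $1$ may depend on $T_1$ and $I$.

\section{Measurements}

A bar denotes the average over the $N$ sites, $\Delta$ is the lattice Laplacian
and $\nabla$ the forward gradient. For a length $R\le L$ put
\[
\|h\|_R^2=\av{h\,(1-R^2\Delta)^{-1}h},\qquad S_R(\eta)=\|\eta-c\|_R .
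\]
The \emph{segregation index} $S_R$ is the standard deviation of the
concentration after smoothing over the length $R$. We have
$\|h\|_R^2\le\av{h^2}$, and $\|h\|_R$ is the best constant in
\begin{equation}\label{dual}
\av{fh}\le\|h\|_R\big(\av{f^2}+R^2\av{|\nabla f|^2}\big)^{1/2}
\qquad\text{for all }f .
\end{equation}
Suppose that the concentration in a square of side at least $\delta L$ differs
from $c$ by at least $\delta$. Taking for $f$ a smoothed indicator of the
square bounds $S_L$ below by a positive constant depending only on $\delta$.
So a small $S_L$ excludes every ghetto of macroscopic extent. We thus recognize
ghettos by their concentration, whereas \cite{mo} uses large connected
clusters. Throughout, $R$ is larger than a suitable constant.

Let $r=\lceil R^{3/4}\rceil$. We cut the city by horizontal and vertical lines
into \emph{districts} $W$ with sides between $r$ and $2r$. Let $\hat\eta$ equal
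$\rho_W=\eta(W)/|W|$ on $W$, and let $V=\av{(\hat\eta-c)^2}$. The Poincar\'e
inequality in each district gives
\begin{equation}\label{poinc}
\|\eta-\hat\eta\|_R\le CR^{-1/4},\qquad S_R\le\sqrt V+CR^{-1/4}.
\end{equation}

An immigration \emph{wave} replaces a uniformly random set of natives, of
prescribed size, by immigrants. Emigration waves are defined in the same way.
The \emph{random start} is a wave into a city of natives. A \emph{step}
consists of a wave, possibly empty, followed by an evolution at constant
temperature. The runs in \cite{mo} consist of a few such steps. The quantities
$S_R$ and $V$ always refer to the current concentration.

\section{Results}

We consider four scenarios.

\begin{itemize}
\item Ghetto dissolution.

\begin{theorem}\label{diss}
Let $R=L$, $T=T_1$ and $c\in I$. For every initial configuration and every $t$,
with probability at least $1-e^{-N/\log L}$,
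\[
V(\eta_t)\le C_1\big(e^{-\kappa_1t/L^2}+1/\log L\big).
\]
At any $T\ge T_0$, with the same probability,
$S_L(\eta_t)\ge S_L(\eta_0)-C\sqrt t/L-CL^{-1/8}$.
\end{theorem}

The dissolution time is therefore of exact order $L^2$. For $T_1>T_c$ the upper
bound is essentially contained in \cite{ly,cmr}. We need it as an ingredient,
and our proof covers the whole region above the curve.

\item Ghetto formation.

\begin{theorem}\label{form}
From the random start, for every $T\ge T_0$, $R\le L$ and $t$, with probability
at least $1-2e^{-N/\log R}$,
\[
S_R(\eta_t)^2\le C\,\frac{1+t/R^2}{\log R}.
\]
For every $k$ there are $\theta_k,C_k>0$ with the following property. Apply to
a city of natives any $k$ steps of total duration at most
$R^2(\log R)^{\theta_k}$. At each given time,
$S_R\le C_k(\log R)^{-\theta_k}$ with probability at least
$1-2ke^{-N/\log R}$.
\end{theorem}

After a quench the domain size is thus at most of order $\sqrt{t/\log t}$,
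uniformly in $L$. Reaching $S_L\ge\delta$ takes a time of at least
$\kappa\delta^2L^2\log L$. The symmetry between formation and dissolution seen
in \cite{mo} does not survive in large cities. The second bound does not depend
on the size of the waves.

\item No ghetto formation with vanishing effort.\\
This is our main result. A \emph{campaign} is a step at temperature $T_1$. An
\emph{idle period} is a step at any temperature $T\ge T_0$, which may be far
below the curve and may differ from one period to the next.

\begin{theorem}\label{main}
For every $\delta>0$ there are $A,B>0$, depending also on $T_0,c_0,T_1,I$, such
that the following holds for large $L$. Alternate campaigns of duration
$AL^2\log\log L$ with idle periods of duration $BL^2\log L$. Let the initial
configuration and the sequence of waves be arbitrary, with all concentrations
in $I$. Then, with probability at least $1-\exp(-L^2/(3\log L))$, we have
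$S_L<\delta$ at all times from the end of the first campaign until
$\exp(L^2/(3\log L))$.
\end{theorem}

The fraction of time spent on campaigns is $O(\log\log L/\log L)$. The
schedule is fixed in advance and needs no observation of the city.

\item No ghetto formation under steady immigration.\\
In addition to the exchanges, let each native be replaced by an immigrant at
rate $\gamma c$, and let each immigrant assimilate, that is, become a native,
at rate $\gamma(1-c)$. Here $S_R$ refers to the mean concentration $c$.

\begin{theorem}\label{steady}
For every $\gamma>0$, $T\ge T_0$ and $R\le L$, the stationary state satisfies
\[
E\,S_R^2\le C\Big(\frac1{\gamma R^2\log R}+R^{-1/4}\Big).
\]
\end{theorem}

For small $\gamma$ there is thus no segregation on scales much larger than
$(\gamma\log\gamma^{-1})^{-1/2}$, even if the temperature never crosses the
curve. At fixed $c$, faster immigration improves the bound.
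\end{itemize}

\section{Derivation}

The central step is an inequality between the excess free energy, its
dissipation and the segregation index (Lemma~\ref{hwi}). It is a lattice
relative of the HWI inequality of Otto and Villani \cite{ov}, and it needs no
mixing condition. The use of the dissipation to obtain local equilibrium goes
back to \cite{gpv}. Combining such a static inequality with differential
inequalities follows the scheme of \cite{ko,ow}.

Let $\mu$ be any probability measure on configurations, with expectation $E$
and density $g=\mu/\pi$. Let $\eta^{xy}$ be $\eta$ with the residents of $x$
and $y$ exchanged. With $\KL$ the relative entropy, define
\begin{gather*}
F=\frac1N\KL(\mu|\pi),\qquad
D_{xy}=\sum_\eta\pi(\eta)\Big(\sqrt{g(\eta^{xy})}-\sqrt{g(\eta)}\Big)^2,\\
D=\frac{R^2}N\sum_{\langle xy\rangle}D_{xy},\qquad
\Theta=R^{-1/4}\sqrt D+R^{-3/4}.
\end{gather*}

\paragraph{Long exchanges.}
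The first lemma is known \cite{sy}. We include a short proof, which uses the
reduction to finitely many field values of Quastel and Yau \cite{quastel}.

\begin{lemma}\label{move}
If $\Pi$ is a shortest lattice path from $x$ to $y$, then
$D_{xy}\le C|\Pi|\sum_{\langle zz'\rangle\in\Pi}D_{zz'}$.
\end{lemma}

\begin{proof}
Suppose first that $|\Pi|$ is even, and number every second site of $\Pi$ by
$0,1,2,\dots$. These sites are pairwise non-adjacent. Given all other spins,
$\pi$ is a product measure on them, with fields taking at most five values.
Let $d(i,j)$ be the $L^2$ norm, in this measure, of the change of $\sqrt g$
under the transposition $(ij)$. We claim that
$d(i,j)\le C_m\sum_{i\le l<j}d(l,l+1)$ if at most $m$ field values occur
strictly between $i$ and $j$.

This is trivial for $m=0$. Otherwise choose one of the values, occurring at
$i_1<\dots<i_n$. The transposition $(ij)$ is a product of at most five
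transpositions from $(i\,i_1)$, $(i_1i_n)$, $(i_nj)$. Each of these changes the
measure by a bounded factor. Further, $(i_1i_n)$ is a product of the
transpositions $(i_li_{l+1})$, each used at most twice, and these preserve the
measure. Hence
\[
d(i,j)\le C\Big(d(i,i_1)+\sum_l d(i_l,i_{l+1})+d(i_n,j)\Big),
\]
and induction on $m$ proves the claim.

Now square, use the Cauchy--Schwarz inequality, and average over the other
spins. Each exchange at distance two is a product of three nearest-neighbor
exchanges. For odd $|\Pi|$, conjugate with the exchange across the last bond.
\end{proof}

Let $W^*$ be the district to the right of $W$, or the one above $W$, or the one
two rows above $W$. The last of these is denoted by $W'$. Join $x\in W$ to
$y\in W^*$ first horizontally and then vertically. A given bond is used by a
fraction at most $1/r$ of the pairs. Therefore
\begin{equation}\label{avg}
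\sum_W\frac{|W|}N\,\frac1{|W||W^*|}\sum_{x\in W,\,y\in W^*}D_{xy}
\le C\,\frac{r^2}{R^2}D\le C\Theta^2 .
\end{equation}

\paragraph{A local chemical potential.}
Put $\alpha^0_x=1-\eta_x$ and $\alpha^1_x=\eta_xe^{-bn_x}$, with averages
$A^0_W$ and $A^1_W$ over $W$. Then $A^0_W+A^1_W\ge\kappa$. Define
$\vartheta_W=A^1_W/(A^0_W+A^1_W)$ and write $\logit q=\log(q/(1-q))$. In
equilibrium $\logit\vartheta_W$ estimates $\lambda$.

For each district $W$ let $\zeta=(\zeta^0,\zeta^1)$ be $(A^0_{W'},A^1_{W'})$
plus an independent noise, uniform on $[0,1/r]^2$. For $x\in W$ let
$\mathcal H_x$ be generated by $\zeta$ and the spins outside $W'\cup\{x\}$, and
let $q_x=E[\eta_x|\mathcal H_x]$. In effect $W'$ serves as a particle reservoir
for $W$.

\begin{lemma}\label{chem}
We have
\begin{gather}
\sum_W\frac{|W|}N\,E(\vartheta_W-\vartheta_{W^*})^2\le C\Theta^2,\label{grad}\\
\frac1N\sum_xE\big|\zeta^0e^{-bn_x}q_x-\zeta^1(1-q_x)\big|\le C\Theta .\label{dlr}
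\end{gather}
\end{lemma}

\begin{proof}
For distinct non-adjacent $x,y$, the exchange $\eta\mapsto\eta^{xy}$ maps the
measure $\pi\alpha^1_x\alpha^0_y$ to $\pi\alpha^0_x\alpha^1_y$. Put
$m=\pi\alpha^1_x\alpha^0_yg$ and $m^*=\pi\alpha^1_x\alpha^0_yg(\eta^{xy})$.
Then $\sum(\sqrt m-\sqrt{m^*})^2\le D_{xy}\le C$, and for every function
$\Phi$,
\[
E[\Phi\,(\alpha^1_x\alpha^0_y-\alpha^0_x\alpha^1_y)]
=\sum_\eta\big(m(\eta)\Phi(\eta)-m^*(\eta)\Phi(\eta^{xy})\big).
\]
The Cauchy--Schwarz inequality gives
\begin{equation}\label{test}
\big|E[\Phi\,(\alpha^1_x\alpha^0_y-\alpha^0_x\alpha^1_y)]\big|
\le2\sqrt{D_{xy}\,E\Phi^2}+C\max_\eta|\Phi(\eta^{xy})-\Phi(\eta)| .
\end{equation}

First take $\Phi=A^1_WA^0_{W^*}-A^0_WA^1_{W^*}$. An exchange changes it by at
most $C/r^2$. Average \eqref{test} over $x\in W$ and $y\in W^*$; adjacent pairs
form a fraction at most $C/r^3$. The left side becomes $E\Phi^2$, which is
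therefore at most $C/r^2$ plus $C$ times the average of $D_{xy}$. Since
$|\vartheta_W-\vartheta_{W^*}|\le C|\Phi|$, \eqref{avg} gives \eqref{grad}.

Next let $\phi$ be $\mathcal H_x$-measurable with $|\phi|\le1$, and let $\Phi$
be its average over the noise. It does not depend on $\eta_x$. Changing a spin
$y\in W'$ shifts $(A^0_{W'},A^1_{W'})$ by $O(r^{-2})$, and so changes $\Phi$ by
at most $C/r$. Average \eqref{test} over $y\in W'$ and replace $A^j_{W'}$ by
$\zeta^j$. This gives
\[
\big|E[\phi\,(\zeta^0\alpha^1_x-\zeta^1\alpha^0_x)]\big|
\le\frac Cr+\frac2{|W'|}\sum_{y\in W'}\sqrt{D_{xy}} .
\]
Choose for $\phi$ the sign of the expression in \eqref{dlr}, sum over $x$, and
use \eqref{avg}.
\end{proof}

Let $[\,\cdot\,]$ denote truncation to $[-M,M]$, where the large constant $M$
is fixed below. Put
\[
s_W=[\logit\vartheta_W-\lambda_c],\qquad
s'_W=[\log(\zeta^1/\zeta^0)-\lambda_c].
\]
Let $s$ be the function equal to $s_W$ on $W$. The truncated logit is
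Lipschitz, so \eqref{grad} implies
\begin{equation}\label{ss}
\sum_W\frac{|W|}NE|s_W-s'_W|\le C\Theta .
\end{equation}

\paragraph{The excess free energy.}
For a profile $u$ with values in $[0,1]$, put
\[
v=\av{(u-c)^2},\qquad a^2=R^{-1/4}+E\|\eta-u\|_R^2 .
\]

\begin{lemma}\label{hwi}
For every $\mu$ and $u$,
\begin{align}
F&\le E\,\av{s(\eta-c)}-\kappa E\,\av{s^2}
 +C\big(1/\log R+R^{-1/8}\sqrt D\big),\label{mid}\\
F&\le C\big(v+a^2+a\sqrt D+1/\log R\big).\label{key}
\end{align}
If $R=L$ and $\av{\eta-u}=0$ almost surely, the term $a^2$ can be omitted.
\end{lemma}

\begin{proof}
Cut each district into rectangular cells $B$ with sides between $\ell$ and
$2\ell$. The length $\ell$, of order $\log R$, is chosen below. Order the cells
so that lower rows of districts come first.

For $B\subset W$ let $\mathcal G_B$ be generated by $\zeta$ and the spins
outside $B\cup W'$. Let $\nu_B$ be the conditional law in $B$ given
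$\mathcal G_B$. Unless $W$ lies in the top two rows, $\mathcal G_B$ contains
all earlier cells. The chain rule then bounds the Shannon entropy
$\mathsf H(\mu)$ below by the sum of $E\,\mathsf H(\nu_B)$ over these cells.
Let $U_B$ be $b\sum\eta_x\eta_y$, summed over the bonds that meet $B$, and put
\[
h_B=-\mathsf H(\nu_B)-\nu_B\big(U_B+\lambda_c\eta(B)\big)+|B|p(\lambda_c).
\]
There are at most $CN/\ell$ bonds between different cells, and at most
$CNR^{-1/4}$ sites in the top two rows. With \eqref{P1} we get
\begin{equation}\label{chain}
NF\le\sum_BE\,h_B+CN/\ell ,
\end{equation}
where the top two rows are left out of the sum.

We always have $h_B\le C_0|B|$, with $C_0$ independent of $M$. Note that
$\logit\vartheta_W$ differs from $\logit\rho_W$ by at most $4b$. So we can fix
$M$ such that
\[
s_W\ge M-1\ \Rightarrow\ \rho_W\ge1-c_0/2,\qquad
s_W\le1-M\ \Rightarrow\ \rho_W\le c_0/2 .
\]
We also require $Mc_0/2\ge C_0+1$ and $M\ge|\lambda_c|+4b+|\logit c_0|$. We
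take $\kappa\le\min(\kappa_M,M^{-2})$.

Suppose that $|s'_W|=M$. Then either $|s_W-s'_W|\ge1$ or
$s'_W(\rho_W-c)\ge Mc_0/2$. In both cases
\begin{equation}\label{bad}
C_0\le s'_W(\rho_W-c)-\kappa s_W'^2+C|s_W-s'_W| .
\end{equation}

Suppose that $|s'_W|<M$. Let $\pi_B$ be the Gibbs measure in $B$ with the
actual boundary condition and with
$\lambda=\log(\zeta^1/\zeta^0)=\lambda_c+s'_W$. By \eqref{P1} and \eqref{P2},
\begin{align}
h_B&=\KL(\nu_B|\pi_B)+s'_W\nu_B(\eta(B))-\log Z_B(\lambda)+|B|p(\lambda_c)\notag\\
&\le\KL(\nu_B|\pi_B)+s'_W\,\nu_B\big(\eta(B)-c|B|\big)
 -\kappa s_W'^2|B|+C\ell .\label{good}
\end{align}
Let $f=\nu_B/\pi_B$. Since $f\le e^{C|B|}$, we have
$\KL(\nu_B|\pi_B)\le C|B|\,\pi_B(|f-1|)$. We bound this by the canonical path
method \cite{js,schonmann}. Change a configuration $\xi$ into $\xi'$ site by
site, row after row. At each site, the current configuration $\sigma$ and the
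complementary mixture $\sigma'$ determine $(\xi,\xi')$. At most $2\ell+1$ bonds
join the changed to the unchanged part, so
$\pi_B(\xi)\pi_B(\xi')\le e^{C\ell}\pi_B(\sigma)\pi_B(\sigma')$. Hence
\[
\pi_B(|f-1|)\le\sum_{\xi,\xi'}\pi_B(\xi)\pi_B(\xi')|f(\xi)-f(\xi')|
\le e^{C\ell}\sum_{x\in B}\pi_B\big(|f(\sigma^x)-f(\sigma)|\big),
\]
where $\sigma^x$ is $\sigma$ flipped at $x$. For a configuration $\xi$ on
$B\setminus\{x\}$,
\[
\zeta^0e^{-bn_x}\nu_B(1,\xi)-\zeta^1\nu_B(0,\xi)
=\zeta^1\pi_B(0,\xi)\big(f(1,\xi)-f(0,\xi)\big).
\]
In the present case $\zeta^1$ is bounded below and
$\pi_B(1,\xi)\le C\pi_B(0,\xi)$. So \eqref{dlr} gives
\[
\sum_BE\big[\KL(\nu_B|\pi_B);\,|s'_W|<M\big]\le Ne^{C'\ell}\Theta
\]
for a constant $C'$. Choose $\ell=\lfloor\log R/(8C')\rfloor$, so that
$e^{C'\ell}\le R^{1/8}$.

Insert \eqref{bad} and \eqref{good} into \eqref{chain}, and replace $s'_W$ by
$s_W$ with the help of \eqref{ss}. Restoring the top two rows costs
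$CNR^{-1/4}$. This proves \eqref{mid}.

To derive \eqref{key}, write $\eta-c=(\eta-u)+(u-c)$. We have
$\av{s(u-c)}\le\frac\kappa2\av{s^2}+Cv$. Let $\tilde s(x)$ be the average of
$s$ over the square $x+[0,r)^2$. Both $|s-\tilde s|$ and $r|\nabla\tilde s|$
are bounded by $C$ times the oscillation of $s$ over a $2\times2$ array of
districts. By \eqref{grad},
\[
E\,\av{|s-\tilde s|}\le C\Theta,\qquad
R^2E\,\av{|\nabla\tilde s|^2}\le C(D+1/R).
\]
Also $\av{\tilde s^2}\le\av{s^2}$. Thus \eqref{dual} gives
\[
E\,\av{s(\eta-u)}\le\tfrac\kappa2E\,\av{s^2}
+Ca^2+Ca\big(\sqrt D+R^{-1/2}\big)+C\Theta .
\]
Since $R^{-1/8}\le a\le2$, \eqref{key} follows. If $R=L$ and
$\av{\eta-u}=0$, subtract from $\tilde s$ its mean before using \eqref{dual}.
The Poincar\'e inequality on the torus then bounds $\av{\tilde s^2}$ by
$CL^2\av{|\nabla\tilde s|^2}$, and the term $a^2$ does not arise.
\end{proof}

\paragraph{Evolution in time.}
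To obtain exponentially small probabilities we condition the process on its
final state. The entropy calculus for such processes is described in
\cite{leonard}.

Fix the temperature, an initial configuration $\eta_0$ of concentration $c$, a
time $t$ and a set $\mathcal A$ with
\[
P_0:=P(\eta_t\in\mathcal A)\ge e^{-N/\log R}.
\]
Measure time in units of $R^2$, and call it $\tau$. Let $\mu_\tau$ be the law
at time $\tau$, given $\eta_t\in\mathcal A$. The quantities $F,D,a$ now refer
to $\mu_\tau$.

\begin{lemma}\label{flow}
There are functions $\cF$ and $\cD$ of $\tau$ with $\cF(0)\le C$ and
\begin{gather*}
F\le\cF\le F+2/\log R,\qquad\dot\cF=-\cD,\qquad D\le C\cD,\\
|\dot a|\le C\sqrt{\cD}+CR^{-7/8}\cD .
\end{gather*}
\end{lemma}

\begin{proof}
We have $\mu_\tau=\pi\varphi\psi$. Here $\pi\varphi$ is the unconditioned law,
and $P_0\psi(\eta)$ is the probability of ending in $\mathcal A$ from $\eta$.
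At intermediate times both are positive on the configurations of concentration
$c$. Let $\omega(\eta,\eta')$ be $R^2\pi(\eta)$ times the jump rate; it is
symmetric. Sums run over ordered pairs related by one exchange, and a prime
denotes the value at $\eta'$. With $j=\omega\varphi\psi'$, the Kolmogorov
equations give
\begin{equation}\label{cont}
\frac d{d\tau}EG=\sum j\,(G'-G)
\end{equation}
for any fixed function $G$. They also give
\begin{align*}
-\frac d{d\tau}E\log\varphi
&=\sum\omega\psi'\Big(\varphi\log\frac\varphi{\varphi'}-\varphi+\varphi'\Big)
\ge\sum\omega X^2,\\
\frac d{d\tau}E\log\psi
&=\sum\omega\varphi\Big(\psi'\log\frac{\psi'}\psi-\psi'+\psi\Big)
\ge\sum\omega Y^2,
\end{align*}
where $X=\sqrt{j/\omega}-\sqrt{g'}$, $Y=\sqrt{j/\omega}-\sqrt g$ and
$g=\varphi\psi$. We used $x\log(x/y)-x+y\ge(\sqrt x-\sqrt y)^2$. Put
\[
N\cF=E\log\varphi-E\log\psi+2\log(1/P_0),\qquad\cD=-\dot\cF .
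\]
As $E\log\psi$ increases from $0$ to $\log(1/P_0)$, we get
$F\le\cF\le F+2/\log R$. Also $\cF(0)\le C$, because
$\pi(\eta_0)\ge e^{-CN}$. We have $\sum\omega(X^2+Y^2)\le N\cD$. Since
$Y-X=\sqrt{g'}-\sqrt g$ and the rates are bounded below, $D\le C\cD$.

Now let $G=\|\eta-u\|_R^2$ and $\chi=(R^{-2}-\Delta)^{-1}(\eta-u)$. An exchange
across $\langle xy\rangle$ changes $NR^2G$ by at most $2|\chi_x-\chi_y|+1$,
because the resistance across a bond is at most one. Further,
$\sum_{\langle xy\rangle}(\chi_x-\chi_y)^2\le NR^2G$. The heat kernel bound
$|\nabla e^{z\Delta}h|\le Cz^{-1/2}\max|h|$, integrated against $e^{-z/R^2}$,
gives $|\chi_x-\chi_y|\le CR$. Therefore
\begin{equation}\label{jumps}
\sum\omega g\,(G'-G)^2\le Ca^2/N,\qquad|G'-G|\le C/(NR).
\end{equation}
Let $j^*(\eta,\eta')=j(\eta',\eta)$. Then
$\sqrt j-\sqrt{j^*}=\sqrt\omega\,\big(Y(\eta,\eta')-X(\eta',\eta)\big)$, so
$\sum(\sqrt j-\sqrt{j^*})^2\le2N\cD$. Also $j\le2\omega g+2\omega Y^2$.
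Antisymmetrizing \eqref{cont}, we obtain
\[
\Big|\frac{d\,a^2}{d\tau}\Big|
\le C\sqrt{N\cD}\,\Big(\sum j\,(G'-G)^2\Big)^{1/2}
\le C\big(a\sqrt\cD+\cD/R\big).
\]
Divide by $2a$, and use $a\ge R^{-1/8}$.
\end{proof}

The next lemma says that most of the free energy is released before it can
transport much mass.

\begin{lemma}\label{stage}
There is a constant $\nu\ge1$ such that, for all $\eta_0$, $u$, $t$ and
$v+1/\log R\le\epsilon\le2$, with probability at least $1-e^{-N/\log R}$,
\[
\|\eta_t-u\|_R\le C\big(\|\eta_0-u\|_R+R^{-1/8}\big)\epsilon^{-\nu}
+C\sqrt{\epsilon t}/R .
\]
\end{lemma}

\begin{proof}
Suppose that the set $\mathcal A$ where the bound fails has probability at
least $e^{-N/\log R}$, and condition on it. At the final time, $a$ then exceeds
the stated bound. We show that this is impossible for large $C$.

By Lemmas \ref{hwi} and \ref{flow},
$\cF\le C_*(\epsilon+a^2+a\sqrt\cD)$ for a constant $C_*$. Let $\tau_*$ be the
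first time at which $\cF\le4C_*\epsilon$ or $a^2\ge\epsilon$. If there is none,
let it be the final time. Before $\tau_*$ we have $\cF\le2C_*a\sqrt\cD$, that
is, $\sqrt\cD\le2C_*a\cD/\cF$. Since $R^{-7/8}\le a$ and $\cF\le C$,
Lemma~\ref{flow} yields
\[
\dot a/a\le-\nu'\,\dot\cF/\cF
\]
for a constant $\nu'\ge1$. Hence $a(\tau_*)\le Ca(0)\epsilon^{-\nu'}$. Put
$\nu=\nu'+\frac12$.

If $a(\tau_*)^2\ge\epsilon$, then $Ca(0)\epsilon^{-\nu}\ge1$. The bound is then
trivial, as $\|\eta_t-u\|_R\le1$. Otherwise the integral of $\cD$ over the
remaining time is at most $4C_*\epsilon$. By Lemma~\ref{flow} and the
Cauchy--Schwarz inequality, $a$ increases after $\tau_*$ by at most
$C\sqrt{\epsilon t}/R+CR^{-7/8}$.
\end{proof}

\paragraph{Waves.}
Replace each native independently with probability $q$, chosen so that the
expected number of replacements is the prescribed one. Then $\hat\eta-c$
becomes $(1-q)(\hat\eta-c)+w$. The values $w_W$ on the districts are
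independent and centered. Hoeffding's inequality gives
$E\exp(|W|w_W^2)\le\sqrt2$. Conditioning on the prescribed number, an event of
probability at least $1/(N+1)$, produces the wave. So
$\av{w^2}\le C/\log R$ with probability at least $1-e^{-N/\log R}$. On this
event, by \eqref{poinc},
\begin{equation}\label{wave}
\text{the wave increases $\sqrt V$ and $S_R$ by at most }C/\sqrt{\log R}.
\end{equation}
The same holds for emigration.

\begin{proof}[Proof of Theorem \ref{diss}]
Let $\kappa_1=1/(8K_1)$. Let the $z_W$ be independent centered Gaussians of
variance $2\kappa_1/|W|$. By \eqref{P1} and \eqref{P3},
\[
\pi(e^{\kappa_1NV})=E_z\,\pi\Big(e^{\sum_Wz_W|W|(\rho_W-c)}\Big)
\le e^{CN/r}\prod_WE_z\,e^{K_1|W|z_W^2}\le e^{CN/r}.
\]
The entropy inequality gives $EV\le C_1(F+1/r)$ for every $\mu$.

Condition on a set $\mathcal A$ as in Lemma~\ref{flow}, and take $u=c$. By
\eqref{poinc}, $a^2\le C_1(\cF+L^{-1/4})$. The last assertion of
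Lemma~\ref{hwi} gives $\cF\le C(a\sqrt\cD+1/\log L)$. As long as
$\cF\ge2C/\log L$, these imply $\cD\ge\kappa_1\cF$, with a new $\kappa_1$.
Hence $\cF$ and $EV$ are at most $C_1(e^{-\kappa_1\tau}+1/\log L)$. The set
where $V(\eta_t)$ exceeds this bound must therefore have probability less than
$e^{-N/\log L}$.

The second assertion is Lemma~\ref{stage} with $u=\eta_0$ and $\epsilon=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{form}]
Suppose that $V(\eta_0)\le K/\log R$. Apply Lemma~\ref{stage} with
$u=\hat\eta_0$ and $\epsilon=V(\eta_0)+1/\log R$. By \eqref{poinc}, its first
term is $O(R^{-1/8}(\log R)^\nu)$. So, with probability at least
$1-e^{-N/\log R}$,
\begin{equation}\label{idle}
S_R(\eta_t)^2\le C(K+1)(1+t/R^2)/\log R .
\end{equation}
By \eqref{wave}, this applies to the random start with $K=C$.

For $k$ steps put $\theta_j=\frac12(8\nu)^{-j}$. Suppose that
$S_R=O((\log R)^{-\theta_{j-1}})$ just after the $j$th wave, as is the case for
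$j=1$. Apply Lemma~\ref{stage} with $u=c$ and
$\epsilon=(\log R)^{-\theta_{j-1}/(2\nu)}$. For $t\le R^2(\log R)^{\theta_k}$
both of its terms are $O((\log R)^{-\theta_j})$. By \eqref{wave}, the next wave
preserves this order. At most $2k$ exceptional events are involved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $R=L$ and $A=1/\kappa_1$. By Theorem~\ref{diss} and \eqref{wave}, every
idle period starts with $V\le C_1/\log L$, regardless of the state before the
preceding campaign. Given $\delta'>0$, \eqref{idle} shows that
$S_L\le\delta'$ at any given time of the idle period, provided that $B$ is
small and $L$ large. The next campaign then starts with $S_L\le2\delta'$.

By Theorem~\ref{diss} there is $\tau_0$ such that $S_L\le\delta/2$ at any given
time $t\ge\tau_0L^2$ of this campaign. For $t\le\tau_0L^2$, Lemma~\ref{stage}
with $u=c$ gives
\[
S_L\le C(2\delta'+L^{-1/8})\epsilon^{-\nu}+C\sqrt{\epsilon\tau_0}.
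\]
This is at most $\delta/2$ if we choose first $\epsilon$ and then $\delta'$
small. For a given time we have used at most five exceptional events, so
\[
P(S_L>\delta/2)\le5e^{-N/\log L}
\]
at every time after the first campaign.

Finally, consider a grid of times with spacing at most $1/N$ that contains the
instants just after the waves. One exchange alters $S_L$ by at most $1/N$. The
number of exchanges between two grid points is dominated by a Poisson variable
of mean $2$. It reaches $\delta N/2$ with probability less than $e^{-N}$. A
union bound over at most $3Ne^{N/(3\log L)}$ grid points completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steady}]
Let $\mu$ be the stationary law, which is positive, and put
$\Gamma=\gamma R^2$. The additional moves resample each $\eta_x$ at rate
$\gamma$ from the Bernoulli law of mean $c$. The mean drift of $\log g$
vanishes. By $\log y\le2(\sqrt y-1)$, the exchanges contribute at most
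$-\kappa ND/R^2$ to it. Hence
\[
\kappa D\le\frac\Gamma N\sum_xE\big[(c-\tilde q_x)\Psi_x(\tilde q_x)\big],
\qquad\Psi_x(q)=\logit q-\lambda_c-bn_x,
\]
where $\tilde q_x$ is the conditional mean of $\eta_x$ given all other spins.
The function $q\mapsto(c-q)\Psi_x(q)$ is concave, and $n_x$ is
$\mathcal H_x$-measurable. By Jensen's inequality we may replace $\tilde q_x$
by $q_x$.

Put $q^*_x=\zeta^1/(\zeta^1+\zeta^0e^{-bn_x})$, so that
$s'_W=[\Psi_x(q_x^*)]$ for $x\in W$. For every $q$,
\[
(c-q)\big(\Psi_x(q)-s'_W\big)\le C|q-q^*_x| .
\]
If $|\Psi_x(q)|\le M$, this holds because $[\Psi_x]$ is Lipschitz. Otherwise
the left side is nonpositive, by the choice of $M$. By \eqref{dlr}, the average
of $E|q_x-q_x^*|$ is at most $C\Theta$. Using \eqref{ss}, and then \eqref{mid}
with $F\ge0$, we find
\[
\kappa D\le\Gamma\big(-E\,\av{s(\eta-c)}+C\Theta\big)
\le C\Gamma\big(1/\log R+R^{-1/8}\sqrt D\big).
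\]
Thus $D\le C\Gamma/\log R+C\Gamma^2R^{-1/4}$.

The mean drift of $G=S_R^2$ vanishes as well. Take $u=c$ and measure time in
units of $R^2$. The exchanges contribute $-\frac12\sum\omega(g'-g)(G'-G)$,
which is at most $Ca\sqrt D$ by \eqref{jumps}. Resampling contributes at most
$\Gamma(-2EG+C/R)$, because the diagonal entries of $(1-R^2\Delta)^{-1}$ are at
most $C/R$. It follows that $a^2\le CR^{-1/4}+Ca\sqrt D/\Gamma$, and so
\[
ES_R^2\le a^2\le C\big(R^{-1/4}+D/\Gamma^2\big)
\le C\Big(R^{-1/4}+\frac1{\Gamma\log R}\Big).\qedhere
\]
\end{proof}

\section{Summary and Conclusions}

Some limits of these results should be stated. The dissolution time has the
right order, but the bound on the formation time presumably does not. The
Lifshitz--Slyozov law \cite{ls} predicts $L^3$, which we have not proved. It
suggests that a fraction of order $1/L$ of campaign time would suffice, and a
ghetto size near $\gamma^{-1/3}$ under steady immigration. Our logarithm comes
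from the factor $e^{C\ell}$ in the proof of Lemma~\ref{hwi}, which allows cells
of size $\log R$ only. The constants are not computed, so the theorems give no
numbers for a lattice as small as that of \cite{mo}. Continuous ramps of the
temperature, the limit $T=0$, and thin connected clusters without excess
concentration are not covered.

Within these limits the results hold at every positive temperature and for
waves of any size. A ghetto is dissolved faster than it can form, by a factor
that diverges with the size of the city. To avoid ghettos it is therefore not
necessary to stay above the coexistence curve. It is enough to cross it for a
vanishing fraction of the time or, if immigrants assimilate at a positive rate,
not to cross it at all.

\end{document}
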